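\documentclass[12pt,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Many-particle correlations in dynamically disordered tight-binding networks relax on the single-particle time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\begin{center}\textbf{ABSTRACT}\end{center}
We consider any number of non-interacting particles, with any exchange symmetry or degree of distinguishability, in a connected tight-binding network whose site energies carry white noise. We prove that all correlations converge exponentially to an explicit steady state. The rate is bounded above and below by multiples of the spectral gap of one classical random walker. The multiples depend only on local parameters, and not on the number of particles or sites. The bounds hold at every noise strength. For a long uniform chain they determine the Liouvillian gap asymptotically, uniformly in the number of particles.
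\end{abstract}

\maketitle

\section{I. Introduction}

Dynamic disorder erases the spatial coherence of a single particle, but it does not erase all coherences of a pair. Perez-Leija \textit{et al.} \cite{PL} derived the evolution equation for two-particle four-point correlations in networks with fluctuating site energies. Integrating it for three sites, they found that different bosonic inputs reach one steady state, in which exchange coherences survive. Later work treated fermion pairs and noisy couplings \cite{PL2,LM}. For a fixed number of particles, the limiting state can be deduced from a result of Banchi, Burgarth and Kastoryano \cite{BBK}: stochastic driving makes the propagator of a controllable system Haar random. The harder question is how long this takes when the network is large and contains many particles.

Answers are available in special cases. The gap of the uniform fermionic chain has been studied numerically and by Bethe ansatz \cite{Zn,MEP}, and Ref.~\cite{BBK} treats a chain that is strongly driven at one end. In the limit of infinitely strong noise, fermions and bosons reduce to the classical exclusion and inclusion processes \cite{BJS}. On any graph, the gaps of both processes equal that of a random walk \cite{CLR,KS}. For general exchange symmetry even this limit retains coherences. It is closely related to a random walk on the unitary group whose gap is the subject of a conjecture of Alon and Puder \cite{AP}. The particle-system version of that conjecture was recently proved, leaving the full version open \cite{CQS}. At finite noise one can use hypocoercivity \cite{DMS,FLT,LiLu}, but estimating its constants by operator norms gives rates that deteriorate as particles are added.

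Here we obtain two-sided bounds that hold at finite noise, on every connected network, for every particle number and every exchange symmetry. They rest on two estimates that are, to our knowledge, new. One bounds the gap of the strong-noise dynamics in all representations of the unitary group. The other bounds the finite-noise correction independently of the numbers of particles and sites.

Section II gives the $n$-particle evolution equation and its steady states. Section III states and discusses the relaxation bounds, and section IV concludes. The proofs are in the Appendix.

\section{II. Many-particle correlations and their steady states}

Take $N\ge2$ sites with mean energies $\varepsilon_p$ and couplings $\kappa_{pq}=\kappa_{qp}^*$. We assume that the nonzero couplings form a connected graph. The single-particle propagator obeys the Stratonovich equation
\begin{equation}
\frac{\d U_{p,q}}{\d t}=\im\left[\varepsilon_p+\phi_p(t)\right]U_{p,q}+\im\sum_{r\ne p}\kappa_{pr}U_{r,q},
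\end{equation}
where the $\phi_p$ are independent Gaussian white noises of intensities $\gamma_p>0$.

The $n$-particle amplitude is $\Psi(t)=U(t)^{\otimes n}\Psi(0)$. The noise-averaged $2n$-point correlations $\tilde G^{(2n)}_{\mathbf p;\mathbf p'}=\mathbb E[\Psi_{\mathbf p}\Psi^*_{\mathbf p'}]$, with $\mathbf p=(p_1,\dots,p_n)$, are the elements of a density matrix $\rho$ on $(\mathbb C^N)^{\otimes n}$. We allow any initial $\rho$. This covers bosons, fermions and distinguishable particles. It also covers partially distinguishable particles, once their internal states are traced out.

Define the superoperators $E_{pq}X=\big[\sum_{k=1}^n|p\rangle\langle q|_k\,,X\big]$. Before averaging, the noise contributes $\im\sum_p\phi_pE_{pp}\rho$ to $\d\rho/\d t$. Passing to the It\^o form and averaging gives $\d\rho/\d t=\LL\rho$, where
\begin{equation}\label{L}
\LL=\im\sum_p\varepsilon_pE_{pp}+\im T-D,\qquad T=\sum_{p\ne q}\kappa_{pq}E_{pq},\qquad D=\frac12\sum_p\gamma_pE_{pp}^2 .
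\end{equation}
For $n=2$ this is the equation of Ref.~\cite{PL}.

Every $E_{pq}$ annihilates the operators $P_\sigma$ that permute the particles, so the exchange averages $\Tr(P_\sigma\rho)$ are conserved. The bounds of section III show that nothing else survives: $\rho(t)$ tends to the Haar average
\begin{equation}
\rho_\infty=\int_{\mathrm U(N)}W^{\otimes n}\rho(0)\,W^{\dagger\otimes n}\,\d W .
\end{equation}
By Schur--Weyl duality, $\rho_\infty$ is the unique operator in the span of the $P_\sigma$ that has the same exchange averages as $\rho(0)$. For identical bosons, all Fock configurations therefore become equally likely.

For two particles, let $x=\Tr[P_{(12)}\rho(0)]$. The only elements that can survive are, for $p\neq q$,
\begin{equation}
\tilde G^{(4)}_{(p,p);(p,p)}=\frac{1+x}{N(N+1)},\quad
\tilde G^{(4)}_{(p,q);(p,q)}=\frac{N-x}{N(N^2-1)},\quad
\tilde G^{(4)}_{(p,q);(q,p)}=\frac{Nx-1}{N(N^2-1)} .
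\end{equation}
The three bosonic inputs of Ref.~\cite{PL} have $N=3$ and $x=1$, which gives $1/6$, $1/12$ and $1/12$. The distinguishable input has $x=0$, which gives $1/12$, $1/8$ and $-1/24$. That input therefore does not stay incoherent, as was also noticed in Ref.~\cite{PL2}.

\section{III. Relaxation rates in dynamically disordered networks}

Let $\|\cdot\|$ be the Hilbert--Schmidt norm, and let $V$ be the space of operators orthogonal to all $P_\sigma$. This space contains $\rho(t)-\rho_\infty$. We define the $n$-particle relaxation rate by
\begin{equation}
\nu_n=\inf\big\{\|(\LL-\im\omega)X\|:\ X\in V,\ \|X\|=1,\ \omega\in\mathbb R\big\}.
\end{equation}
Wei proved that any matrix $\LL$ with $\LL+\LL^\dagger\le0$ satisfies $\|e^{t\LL}\|\le e^{\pi/2-\nu t}$, where $\nu$ is this infimum (Theorem 1.3 of Ref.~\cite{Wei}). Hence
\begin{equation}\label{decay}
\|\rho(t)-\rho_\infty\|\le e^{\pi/2-\nu_nt}\,\|\rho(0)-\rho_\infty\|\qquad\text{for all }t\ge0 .
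\end{equation}
Conversely, a bound $\|e^{t\LL}\|\le ce^{-\nu t}$ on $V$ implies $\nu/c\le\nu_n$ by Laplace transformation. So $1/\nu_n$ is the relaxation time, transients included. The Liouvillian gap $\Delta_n$, the smallest decay rate of an eigenvector in $V$, satisfies $\Delta_n\ge\nu_n$.

We compare $\nu_n$ with a classical walker that hops at the rates
\begin{equation}
w_{pq}=\frac{2|\kappa_{pq}|^2\,\Gamma_{pq}}{\Gamma_{pq}^2+(\varepsilon_p-\varepsilon_q)^2},\qquad \Gamma_{pq}=\frac{\gamma_p+\gamma_q}{2}.
\end{equation}
Let $\lambda$ be the smallest nonzero eigenvalue of the $N\times N$ Laplacian $(\mathsf Lh)_p=\sum_qw_{pq}(h_p-h_q)$. Let $z\ge2$ bound the number of neighbours of a site, and put $d_p=\sum_qw_{pq}$. The other parameters we need are local:
\begin{equation}
\begin{gathered}
\gamma=\min_p\gamma_p,\qquad d=\max_pd_p,\qquad
\Omega=\max_{\kappa_{pq}\ne0}\Big[\Gamma_{pq}+\frac{(\varepsilon_p-\varepsilon_q)^2}{\Gamma_{pq}}\Big],\\
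\eta=11z\sqrt{\Omega d}/\gamma .
\end{gathered}
\end{equation}

Our main result is the following. \textit{For every connected network and every $n\ge1$,}
\begin{equation}\label{main}
\boxed{\ \frac29\,\frac{\lambda}{(1+\eta)^2}\ \le\ \nu_n\ \le\ \nu_1\ \le\ (1+\eta)^2\lambda .\ }
\end{equation}
\textit{If the mean site energies are equal, then $\nu_1\le\lambda$. If the network is a tree, the factor $2/9$ can be dropped. For purely bosonic or purely fermionic inputs on any network, Eq.~\eqref{decay} holds with $\lambda/(1+\eta)^2$ in place of $\nu_n$.}

Adding particles can thus slow the relaxation only by a bounded factor, even when their number far exceeds the number of sites. Weak links enter through $\lambda$ alone, because $\eta$ involves no lower bound on the couplings. For a hypercubic box of side $\ell$ with uniform $\varepsilon$, $\kappa$ and $\gamma$, one has
\[
\eta\le16z^{3/2}\kappa/\gamma,\qquad \lambda=\frac{4\kappa^2}{\gamma}\Big(1-\cos\frac\pi\ell\Big).
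\]
At any fixed noise strength, correlations of every order then relax in a time of order $\ell^2$.

In one dimension we can also determine the dependence on the noise. \textit{For the open chain with uniform $\varepsilon$, $\kappa$ and $\gamma$, and for all $n$ and $N$,}
\begin{equation}\label{chain}
\big(\lambda^{-1/2}+7\gamma^{-1/2}\big)^{-2}\le\nu_n\le\min(\lambda,\gamma).
\end{equation}
The two sides differ by at most a factor $64$ in every regime. \textit{Moreover, when $\gamma N\gg\kappa$,}
\begin{equation}\label{gap}
\Delta_n=\frac{4\kappa^2}{\gamma}\Big(1-\cos\frac\pi N\Big)\Big[1+O\Big(\frac{\kappa}{\gamma N}\Big)\Big],
\end{equation}
\textit{with an absolute implied constant.} The diffusive gap known for fermions \cite{Zn,MEP} therefore holds for all statistics and all densities.

Equation~\eqref{decay} also controls measurement statistics. The reduced state of any $k$ particles obeys the $k$-particle equation. It is therefore within $\delta$ of its limit in trace norm once $\nu_kt\ge\pi/2+(k/2)\ln N+\ln(1/\delta)$.

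Finally, the proof has a consequence for the walk of Ref.~\cite{AP}, in which a Haar-random $\mathrm U(2)$ gate acts on sites $p,q$ at rate $w_{pq}$. \textit{On every connected weighted graph, the gap of this walk over all nontrivial irreducible representations of $\mathrm U(N)$ lies between $\lambda/11$ and $\lambda/2$.} For graphs, this proves Conjecture 1.7 of Ref.~\cite{AP} up to a factor $11/2$.

\section{IV. Summary and conclusions}

In a connected network with noise on every site, a many-particle state keeps its exchange averages and loses all other memory of the input. We have proved that this happens on the time scale of a single classical walker, up to factors independent of the numbers of particles and sites. For the uniform chain we found the order of the rate in all regimes and the asymptotic Liouvillian gap. We have not shown that the factor $2/9$ can be removed on every network. For general networks at weak noise, where $\eta$ is large, Eq.~\eqref{main} also leaves the precise dependence on the noise strength open.

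\section{APPENDIX}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We first separate an effective hopping operator $H$ from a remainder $C$, as is usual in hypocoercivity \cite{DMS,BFLS}. Part 2 bounds $H$ from below, parts 3 and 4 bound $C$, and parts 5 and 6 deduce Eqs.~\eqref{main}--\eqref{gap}. We write $(X,Y)$ for the Hilbert--Schmidt product and $\{\cdot,\cdot\}$ for the anticommutator.

\subsection{1. The effective hopping operator}

The superoperators obey $E_{pq}^\dagger=E_{qp}$ and $[E_{pq},E_{rs}]=\delta_{qr}E_{ps}-\delta_{ps}E_{rq}$. They generate a unitary representation of $\mathrm U(N)$ on $V$ that has no invariant vector. The lower bounds use only this structure, so they also apply to subrepresentations of $V$.

The joint eigenvalues of the $E_{pp}$, called weights, are integer vectors with zero sum. Different weight spaces are orthogonal, and $E_{pq}$ shifts the weight by $\mathbf e_p-\mathbf e_q$. Let $V_0$ be the zero-weight space and $\Pi$ its projector. A nonzero weight has at least two nonzero entries, so
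\begin{equation}\label{D}
-\tfrac12(\LL+\LL^\dagger)=D\ge\gamma(1-\Pi).
\end{equation}

Each pair $e=\{p,q\}$, coupled or not, defines an $\mathrm{SU}(2)$ subgroup. On $V_0$ its spin $j$ is an integer, and
\[
K_e=K_{pq}:=E_{qp}E_{pq}=E_{pq}E_{qp}=j(j+1).
\]
Operators belonging to disjoint pairs commute. Define, with domain $V_0$,
\begin{equation}
H=\sum_ew_eK_e,\qquad B=-\im\sum_{p\ne q}\frac{\kappa_{pq}E_{pq}}{\Gamma_{pq}+\im(\varepsilon_p-\varepsilon_q)},\qquad C=-\im(1-\Pi)TB .
\end{equation}
For $f\in V_0$, the vectors $Tf$, $Bf$ and $Cf$ are orthogonal to $V_0$. Substitution in Eq.~\eqref{L} gives
\begin{equation}\label{corr}
\LL^\dagger f=-\im Tf,\qquad \LL^\dagger(f+Bf)=-Hf+Cf .
\end{equation}
The squared moduli of the coefficients of $E_{pq}$ in $T$ and $B$ are at most $\Omega w_{pq}/2$ and $w_{pq}/(2\gamma)$, respectively. Hence
\begin{equation}\label{TB}
\|Tf\|^2\le\Omega\,(f,Hf),\qquad\|Bf\|^2\le(f,Hf)/\gamma .
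\end{equation}
Testing $\mathsf L$ on the indicator of one site gives $d_p\ge\lambda(N-1)/N$. In particular $\lambda\le2d$.

\subsection{2. The gap of $H$}

We prove that $H\ge2\lambda/9$ on $V_0$. For $N=2$ we have $K_{12}\ge2$ and so $H\ge\lambda$. Assume now that $N\ge3$.

The permutation matrices in $\mathrm U(N)$, which permute the \textit{sites}, preserve $V_0$. A transposition $\tau_e$ is a spin rotation by $\pi$ times a diagonal matrix, so it acts on $V_0$ as $(-1)^j$. Let $F_e$ project onto $j\ge1$, and let $R_e$ project onto even $j\ge2$. Then
\begin{equation}\label{IR}
H\ge I+6R,\qquad I=\sum_ew_e(1-\tau_e),\qquad R=\sum_ew_eR_e .
\end{equation}
The theorem of Caputo, Liggett and Richthammer \cite{CLR} states that, in any unitary representation of the symmetric group, $I\ge\lambda$ on the orthogonal complement of the invariant vectors. It remains to control the vectors that are invariant under site permutations.

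We use the mean-field bound of Ref.~\cite{AP},
\begin{equation}\label{MF}
F:=\sum_{\text{all pairs }e}F_e\ge\frac{N+1}3 .
\end{equation}
For completeness we derive it by Caputo's reduction to three sites \cite{Ca}. An irreducible representation of $\mathrm U(3)$ has a zero-weight vector with $j=0$ only if its highest weight is $(k,0,-k)$. There is then one such vector for each of the three pairs. Their overlaps are values of the zonal function of $\mathbb{CP}^2$, namely $P^{(1,0)}_k(-1)/P_k^{(1,0)}(1)=(-1)^k/(k+1)$. For $k\ge1$ their Gram matrix has norm at most $5/3$. So the sum $F_\triangle$ over a triangle obeys $F_\triangle^2\ge\frac43F_\triangle$. Summing over triangles, and using $F_eF_{e'}\ge0$ for disjoint pairs, we get $F^2\ge[\frac43(N-2)-(N-3)]F$. Since $F$ has no kernel in $V_0$, Eq.~\eqref{MF} follows.

Fix $v\in V_0$ and write $\av{\cdot}=(v,\cdot\,v)$. Let $u$ be the projection of $v$ onto the site-symmetric vectors. The vector $y=F^{-1}u$ is also symmetric, so $F_ey=R_ey$. For a function $b$ on pairs, define
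\[
Jb=\sum_eb_eF_ey .
\]
The map $J$ commutes with site permutations and sends the constant function $1$ to $u$. By Eq.~\eqref{MF},
\[
\zeta:=\Tr J^\dagger J=(y,Fy)\le\frac{3\|u\|^2}{N+1}.
\]

Functions on pairs split into three inequivalent irreducible representations. These are the constants, the functions $a_p+a_q$ with $\sum_pa_p=0$, and the functions with zero row sums. Their dimensions are $1$, $N-1$ and $N(N-3)/2$. By Schur's lemma, $J^\dagger J$ acts on them as nonnegative scalars $\mu_0,\mu_1,\mu_2$, with
\begin{equation}\label{mu}
\mu_0=\|u\|^2\Big/\binom N2,\qquad (N-1)\mu_1+\frac{N(N-3)}2\mu_2=\zeta-\mu_0 .
\end{equation}

Choose $b_{pq}=w_{pq}(h_p+h_q)$ with $h_p=1/d_p$. Then $0\le b_e\le2$ and $\sum_eb_e=N$. Also
\[
\sum_{w_e>0}\frac{b_e^2}{w_e}\le2\sum_ph_p,\qquad (h,\mathsf Lh)\le\sum_ph_p\le\frac{N^2}{(N-1)\lambda}.
\]
By symmetry $\|F_ey\|^2=\zeta/\binom N2$ for every $e$. The Cauchy--Schwarz inequality therefore gives
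\begin{equation}\label{first}
|(Jb,v)|^2=\Big|\sum_eb_e(F_ey,R_ev)\Big|^2\le\frac{4N\zeta\av R}{(N-1)^2\lambda}\le\frac{12\|u\|^2\av R}{(N-1)^2\lambda}.
\end{equation}

Now decompose $b=b_0+b_1+b_2$. The row sums of $b$ are $2+a_p$ with $a=-\mathsf Lh$. Hence $b_0=2/(N-1)$ and $(b_1)_{pq}=(a_p+a_q)/(N-2)$. On the second component $I$ acts as $\mathsf L$ acts on $a$, and on the third it is at least $\lambda$. Thus
\begin{align*}
(b_1,I^{-1}b_1)&=\frac{(h,\mathsf Lh)}{N-2}\le\frac{N^2}{(N-1)(N-2)\lambda},\\
(b_2,I^{-1}b_2)&\le\frac{\|b\|^2-\|b_0\|^2}\lambda\le\frac{2N(N-2)}{(N-1)\lambda}.
\end{align*}
By Cauchy--Schwarz and Eq.~\eqref{mu},
\begin{equation}\label{second}
|(J(b_1+b_2),v)|^2\le\av I\sum_{i=1,2}\mu_i\,(b_i,I^{-1}b_i)\le\frac{4k_N(\zeta-\mu_0)\av I}{(N-1)^2\lambda},
\end{equation}
where $k_3=9/4$ and $k_N=(N-1)(N-2)/(N-3)$ for $N\ge4$. In every case $k_N(\zeta-\mu_0)\le3\|u\|^2$. Indeed $k_N\le N+1$ for $N\ne4$, while for $N=4$ we have $6(\frac35-\frac16)<3$.

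Since $(Jb_0,v)=2\|u\|^2/(N-1)$, Eqs.~\eqref{first} and \eqref{second} give $\lambda\|u\|^2\le3(\av I^{1/2}+\av R^{1/2})^2$. Adding $\lambda\|v-u\|^2\le\av I$, we obtain
\begin{equation}\label{key}
\lambda\|v\|^2\le\av I+3\big(\av I^{1/2}+\av R^{1/2}\big)^2 .
\end{equation}
The right side is at most $\frac92\av{I+6R}$. With Eq.~\eqref{IR} this proves $H\ge2\lambda/9$.

\textit{The walk on $\mathrm U(N)$.} The right side of Eq.~\eqref{key} is also at most $11\av{I/2+R}$. The operator $I/2+R=\sum_ew_eF_e$ is the Laplacian of the Alon--Puder walk on zero-weight vectors. By Corollary 1.10 of Ref.~\cite{AP}, the gap of that walk is the infimum of its nontrivial spectrum on such vectors. The gap is therefore at least $\lambda/11$. The adjoint representation contains the eigenvalue $\lambda/2$.

\textit{Cases in which $H\ge\lambda$.} For operators on the fermionic subspace $j\le1$, so $H=I$ and Ref.~\cite{CLR} applies directly. On the bosonic subspace, zero-weight operators are functions of the occupation numbers $m_p$. There $-H$ generates the inclusion process, in which a particle jumps from $p$ to $q$ at rate $w_{pq}m_p(m_q+1)$. Kim and Sau \cite{KS} proved that this process has gap $\lambda$ for every particle number.

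For trees we use induction on $N$, removing a leaf as in Ref.~\cite{HJ}. The smaller tree has gap $\lambda'\ge\lambda$, as one sees by extending a test function to the leaf with the value at its neighbour. Take a nontrivial irreducible representation, and label the leaf $N$. If the subspace $E_{NN}=0$ has no $\mathrm U(N-1)$-invariant vector, then dropping the leaf term gives $H\ge\lambda'$ by induction. Otherwise the branching rule forces the highest weight to be $(k,0,\dots,0,-k)$. That representation occurs among the operators on the $k$-boson subspace, so again $H\ge\lambda$.

\subsection{3. An inequality for a site and its neighbours}

The following identities hold on $V_0$, for distinct indices. Reversing a product by three commutations gives
\[
\Theta_{opr}:=E_{op}E_{pr}E_{ro}-E_{ro}E_{pr}E_{op}=K_{op}+K_{or}-K_{pr}.
\]
Put $X=E_{po}E_{or}$, $X'=E_{or}E_{po}$ and $A_{por}=X+X'$, so that $A_{por}^\dagger=A_{rop}$. We have $X-X'=E_{pr}$ and $X'^\dagger X=K_{op}K_{or}$. Therefore
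\begin{align}
A_{por}^\dagger A_{por}&=2\{K_{op},K_{or}\}+K_{pr},\label{i1}\\
X^\dagger X+X'^\dagger X'&=\{K_{op},K_{or}\}+K_{pr}.\label{i2}
\end{align}
Commuting the two middle factors in $E_{op}E_{or}E_{po}E_{ro}$ and in the reversed product gives
\begin{equation}\label{i3}
\{E_{po}E_{ro},E_{op}E_{or}\}=\{K_{op},K_{or}\}-\Theta_{opr}.
\end{equation}
Spin algebra gives
\begin{equation}\label{i4}
E_{po}^2E_{op}^2=K_{op}(K_{op}-2).
\end{equation}
We also need one identity on four sites:
\begin{equation}\label{i5}
\{A_{opr},A_{oqr}^\dagger\}=4\{E_{op}E_{rq},E_{pr}E_{qo}\}+4\Theta_{opq}-2\Theta_{opr}-2\Theta_{orq}+2K_{or}.
\end{equation}
To obtain it, write the left side as
\[
(2E_{op}E_{pr}-E_{or})(2E_{rq}E_{qo}-E_{ro})+(2E_{qo}E_{rq}+E_{ro})(2E_{pr}E_{op}+E_{or}),
\]
and commute $E_{pr}$ with $E_{rq}$ in the two quartic terms. The last four terms of Eq.~\eqref{i5} add up to $2(K_{op}+K_{oq}+K_{pr}+K_{qr})-4K_{pq}-2K_{or}$. Applying Cauchy--Schwarz to the first term, we find for the expectation in any vector of $V_0$
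\begin{equation}\label{i6}
\operatorname{Re}\av{\{A_{opr},A_{oqr}^\dagger\}}\le4\av{K_{op}K_{qr}+K_{oq}K_{pr}}+2\av{K_{op}+K_{oq}+K_{pr}+K_{qr}} .
\end{equation}

Fix a site $o$. Let $p,q,r$ run over its neighbours, write $c_p=w_{op}$, and set
\[
S_o=\sum_pc_pK_{op},\qquad M_o=\sum_{p<r}c_pc_rK_{pr}.
\]
We claim that
\begin{equation}\label{star}
M_o\le\theta S_o^2+4dS_o,\qquad\theta=2-2/z .
\end{equation}
The strict inequality $\theta<2$ will be essential in part 4.

Let $u$ be a unit eigenvector of $S_o$ with eigenvalue $s$. Write $\av\cdot=(u,\cdot\,u)$ and $m=\av{M_o}$. Define
\[
\Phi_r=\sum_{p\ne r}c_pA_{opr},\qquad Y=\sum_rc_r\big(\|\Phi_ru\|^2+\|\Phi_r^\dagger u\|^2\big).
\]
Since $[E_{ro},A_{opr}]=2K_{pr}-2K_{op}$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
\Big(4m-2\sum_pc_p(d_o-c_p)\av{K_{op}}\Big)^2=\Big|\sum_rc_r\av{[E_{ro},\Phi_r]}\Big|^2\le2sY .
\end{equation}

To bound $Y$, note that $2sm=\av{\{S_o,M_o\}}=\alpha+\beta$, where
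\[
\alpha=\sum_{p\ne r}c_p^2c_r\av{\{K_{op},K_{pr}\}},\qquad\beta=\sum_{p,q,r\text{ distinct}}c_pc_qc_r\av{K_{oq}K_{pr}},
\]
and both sums are over ordered tuples. Expand the squares in $Y$, and let $Y_0$ be the sum of the diagonal terms. Equations~\eqref{i1} and \eqref{i6} give
\begin{align*}
Y_0&=4\alpha+2\sum_{p\ne r}c_p^2c_r\av{K_{or}},\\
Y-Y_0&\le8\beta+4\sum_{p,q,r\text{ distinct}}c_pc_qc_r\av{K_{or}}+8dm .
\end{align*}
Adding twice the first line to the second gives $Y+Y_0\le16sm+8dm+4d^2s$. Each $\Phi_r$ has at most $z-1$ terms, so $Y\le(z-1)Y_0$. Hence
\[
Y\le\tfrac\theta2\,(16sm+8dm+4d^2s).
\]
If $m>ds/2$, Eq.~\eqref{CS} now gives $(m-ds/2)^2\le\theta m(s^2+ds)$, and so $m\le\theta s^2+3ds$. This last bound is trivial if $m\le ds/2$.

To pass from eigenvectors to an operator inequality, we use a commutation relation familiar from Gaudin's models \cite{Ga}. The sum $K_{op}+K_{or}+K_{pr}$ is the restriction of a Casimir operator of $\mathrm U(3)$, so it commutes with each of its terms. It follows that
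\[
[S_o,M_o]=\sum_{p<r}c_pc_r(c_r-c_p)[K_{op},K_{or}]=\Big[S_o,\sum_pc_p^2K_{op}\Big].
\]
Thus $M'=M_o-\sum_pc_p^2K_{op}$ commutes with $S_o$, and $M'\le M_o$. Applying the bound on $m$ to a common eigenbasis gives $M'\le\theta S_o^2+3dS_o$. Since $\sum_pc_p^2K_{op}\le dS_o$, Eq.~\eqref{star} follows.

\subsection{4. The remainder}

Let $Z=\sum w_ew_{e'}K_eK_{e'}\ge0$, summed over ordered pairs of disjoint edges. Then
\[
H^2=Z+\sum_oS_o^2-\sum_ew_e^2K_e^2 .
\]
Equation~\eqref{i1} implies $\{K_{op},K_{or}\}\ge-K_{pr}/2$, and therefore $\sum_{e\ni o}w_e^2K_e^2\le S_o^2+M_o/2$. Each edge has two ends, and $\sum_oS_o=2H$. With Eq.~\eqref{star} we obtain
\begin{equation}\label{boch}
H^2\ge Z+\sum_o\Big(\frac{S_o^2}2-\frac{M_o}4\Big)\ge Z+\frac1{2z}\sum_oS_o^2-2dH .
\end{equation}

For $f\in V_0$ write $\av\cdot=(f,\cdot f)$. Let $\Sigma=\sum w_{pq}w_{rs}\|E_{pq}E_{rs}f\|^2$, summed over ordered pairs of oriented edges. Disjoint edges contribute $4\av Z$. By Eqs.~\eqref{i2}--\eqref{i4}, the pairs of edges that both contain $o$ contribute at most $4\av{S_o^2+M_o}$. Equations~\eqref{star} and \eqref{boch} then give
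\[
\Sigma\le\Big\langle4Z+12\sum_oS_o^2+32dH\Big\rangle\le24z\av{H^2+3dH}.
\]

In $Cf$, a weight $\mathbf e_p-\mathbf e_r$ arises from at most $2z$ of these products, and any other nonzero weight from at most four. Put $\chi=\Omega/\gamma\ge1$. The coefficient bounds of part 1 yield
\[
\|Cf\|^2\le2z\,\frac\chi4\,\Sigma\le12z^2\chi\av{H^2+3dH}.
\]
Suppose that $H\ge g$ with $0<g\le\lambda$. Since $g\le2d$, we conclude that
\begin{equation}\label{Lam}
\|Cf\|\le\Lambda\|Hf\|,\qquad\Lambda=z\sqrt{60\chi d/g},\qquad\frac{\Lambda+4\sqrt\chi}{\sqrt\gamma}\le\frac\eta{\sqrt g}.
\end{equation}

\textit{The uniform chain.} Here one can take $\Lambda=3$. Choose the unit of time so that $w=2\kappa^2/\gamma=1$. Let $o$ be an interior site with neighbours $p,r$, and put $Q_o=A_{por}^\dagger A_{por}\ge0$. In part 3 we now have $Y=Y_0=8sm+2s$, and Eq.~\eqref{CS} reads $(4m-2s)^2\le2sY$. Since $M_o$ commutes with $S_o$ in this case, $M_o\le S_o^2+S_o$. With Eq.~\eqref{i1}, and with sums over interior sites,
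\[
H^2\ge Z+\frac12\sum_o\big(S_o^2+\{K_{op},K_{or}\}\big)\ge Z+\frac14\sum_o\big(Q_o+S_o^2-S_o\big).
\]
On the other hand $C=-(1-\Pi)T^2/\gamma$. Sorting its terms by weight and using Eqs.~\eqref{i3} and \eqref{i4}, we find for $N\ge3$
\begin{align*}
4C^\dagger C&=8Z+\sum_o\big[2Q_o+4(\{K_{op},K_{or}\}+M_o-S_o)\big]+2\sum_eK_e(K_e-2)\\
&\le8Z+\sum_o\big[2Q_o+4(S_o^2+M_o-3S_o)\big]\le32H^2 .
\end{align*}
Here $e$ runs over the edges, and we used $K_e(K_e-2)\ge0$. For $N=2$ only the last sum of the first line is present, and the same bound holds.

\subsection{5. The lower bounds}

Assume that $H\ge g>0$ and $\|Cf\|\le\Lambda\|Hf\|$ on $V_0$. Let $v\in V$ be a unit vector, let $\omega$ be real, and put $\xi=\|(\LL-\im\omega)v\|$. Write $v=u+v_\perp$ with $u=\Pi v$. Equation~\eqref{D} gives $\|v_\perp\|^2\le\xi/\gamma$.

Split $u=u_1+u_2$ along the spectral subspaces $H\le\omega^2/\gamma$ and $H>\omega^2/\gamma$. Note that $u_1=0$ unless $\omega^2\ge\gamma g$. Define
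\[
f_1=\frac{u_1}{\im\omega},\qquad f_2=(\im\omega-H)^{-1}u_2,\qquad y=f_1+f_2+Bf_2,
\]
with $f_1=0$ if $\omega=0$. By Eq.~\eqref{corr},
\[
(\LL-\im\omega)^\dagger y=u+y',\qquad y'=-\im Tf_1+\im\omega Bf_2+Cf_2\perp V_0 .
\]
Equation~\eqref{TB} and the choice of the splitting give
\[
\|Tf_1\|^2\le\chi\|u_1\|^2,\qquad\|\omega Bf_2\|\le\|u_2\|,\qquad\|Cf_2\|\le\Lambda\|u_2\|.
\]
Hence $\|y'\|\le(\Lambda+\sqrt{\chi+1})\|u\|$. In the same way,
\[
\|y\|^2\le\Big(\frac1{g^2}+\frac1{\gamma g}\Big)\|u\|^2\le\Big(\frac1g+\frac1{2\gamma}\Big)^2\|u\|^2 .
\]

Pairing with $v$ gives $\|u\|^2\le\|y\|\,\xi+\|y'\|\,\|v_\perp\|$. Therefore
\[
1\le\|u\|+\|v_\perp\|\le\Big(\frac1g+\frac1{2\gamma}\Big)\xi+\big(\Lambda+\sqrt{\chi+1}+1\big)\sqrt{\xi/\gamma}.
\]
An inequality $1\le a\xi+b\sqrt\xi$ implies $\xi^{-1/2}\le\sqrt a+b$. Since $\chi\ge1$, we arrive at
\begin{equation}\label{res}
\nu_n^{-1/2}\le g^{-1/2}+(\Lambda+4\sqrt\chi)\,\gamma^{-1/2}.
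\end{equation}
By Eq.~\eqref{Lam}, $\nu_n\ge g/(1+\eta)^2$. Part 2 supplies $g=2\lambda/9$ in general, and $g=\lambda$ in the special cases listed after Eq.~\eqref{main}. For the uniform chain, the values $g=\lambda$, $\chi=1$ and $\Lambda=3$ give the lower bound in Eq.~\eqref{chain}.

\subsection{6. The upper bounds}

The map $X\mapsto\sum_kX_k$ embeds the traceless one-particle operators in $V$. It commutes with $\LL$ and is a multiple of an isometry. Hence $\nu_n\le\nu_1$ and $\Delta_n\le\Delta_1$.

Now let $n=1$. Then $V_0$ consists of the traceless diagonal matrices and $H=\mathsf L$, so we may take $g=\lambda$. Choose a unit vector $f$ with $Hf=\lambda f$, and put $v=\LL^{-1}f$. Then $(v,Dv)\le\|v\|\le1/\nu_1$. Equations~\eqref{D}, \eqref{corr} and \eqref{Lam} give
\[
1=(f+Bf,\LL v)=-\lambda(f,v)+(Cf,v_\perp)\le\lambda/\nu_1+\eta\sqrt{\lambda/\nu_1}.
\]
This implies $\nu_1\le(1+\eta)^2\lambda$, which completes Eq.~\eqref{main}.

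If the mean energies are equal, then $(Tf,D^{-1}Tf)=\lambda$. Consequently
\[
1=|(f,\LL v)|^2=|(Tf,v_\perp)|^2\le\lambda\,(v,Dv)\le\lambda/\nu_1 .
\]
For uniform noise and $n=1$ we also have $D\le\gamma$, so $\nu_1\le\Delta_1\le\gamma$. This completes Eq.~\eqref{chain}.

It remains to prove Eq.~\eqref{gap}. Still with $n=1$, let $v=\LL^{-1}X$ for a unit vector $X\in V$, so that $\|v_\perp\|^2\le1/(\gamma\nu_1)$. For $u\in V_0$ and $f=-H^{-1}u$, Eq.~\eqref{corr} gives
\[
(u,\,v+H^{-1}\Pi X)=(Bf,X)-(Cf,v_\perp).
\]
On the uniform chain $\Lambda=3$ and $\nu_1\le\lambda$. With Eq.~\eqref{TB}, this yields
\[
\|\LL^{-1}+H^{-1}\Pi\|\le5/\sqrt{\gamma\nu_1}.
\]
The Hermitian operator $H^{-1}\Pi$ has the simple eigenvalue $1/\lambda$. Its other eigenvalues are at most $1/(3\lambda)$, because the spectrum of $\mathsf L$ is $4w\sin^2(k\pi/2N)$, $k=0,\dots,N-1$.

When $\lambda/\gamma$ is below an absolute constant, Eq.~\eqref{chain} shows that the perturbation is less than half of this separation. The Bauer--Fike theorem and continuity of eigenvalues then give an eigenvalue of $-\LL^{-1}$ within $5/\sqrt{\gamma\nu_1}$ of $1/\lambda$. Hence $\Delta_n\le\Delta_1\le\lambda[1+O(\sqrt{\lambda/\gamma})]$. The matching lower bound is $\Delta_n\ge\nu_n$ together with Eq.~\eqref{chain}. Since $\sqrt{\lambda/\gamma}\le\sqrt2\,\pi\kappa/(\gamma N)$, Eq.~\eqref{gap} follows.

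\end{document}
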